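\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\SG}{\mathcal{SG}}
\newcommand{\Extr}{\mathrm{Extr}}

\begin{document}

\title[Eigenfunction extrema on the Sierpinski gasket]{A short proof of the growth law for eigenfunction extrema on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 28A80}
\keywords{Sierpinski gasket, fractal Laplacian, eigenfunctions, local extrema}

\begin{abstract}
This paper gives a short proof, with explicit constants, of the estimate $\#\Extr(u)\asymp\lambda^{d_S/2}$ of Qiu and Tian for the number of local extrema of a global eigenfunction on the Sierpinski gasket. The upper bound comes from a connectedness property of the cells whose three normal derivatives are non-positive. The lower bound comes from comparing six values of the function in a cell. Neither argument distinguishes between the series of eigenvalues or between the possible shapes of an extreme set.
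\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The Sierpinski gasket $\SG$ is the basic example in Kigami's theory of Laplacians on fractals \cite{K,St}. Its spectrum is known completely through spectral decimation, which was found by Rammal and Toulouse \cite{RT} and made rigorous by Shima and Fukushima \cite{Sh,FS}. The number of eigenvalues up to $x$ has order $x^{d_S/2}$, where $d_S=\log9/\log5$ is the spectral dimension. It is natural to ask whether this exponent also measures the oscillation of a single eigenfunction.

On a smooth surface, the eigenvalue says little about the number of critical points. That number may stay bounded along a sequence of eigenfunctions \cite{JN}, and one eigenfunction may have infinitely many isolated critical points \cite{BLS}.

The gasket is more rigid. Dalrymple, Strichartz and Vinson \cite{DSV} observed a numerical pattern in the number of extrema of eigenfunctions along edges, and Qiu and Tian \cite{QT1} proved it. In \cite[Theorem 1.1]{QT2}, Qiu and Tian went on to determine the order of the number $\#\Extr(u)$ of local extrema on the whole gasket. Our purpose is to give a simpler proof of that theorem, which we state with explicit constants. Here $\lambda_1^D$ is the least Dirichlet eigenvalue and $\lambda_2^N$ is the least positive Neumann eigenvalue.

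\begin{theorem}\label{main}
Let $u$ be a global Dirichlet or Neumann eigenfunction on $\SG$ with eigenvalue $\lambda$. If $u$ is a Neumann eigenfunction and $\lambda=\lambda_2^N$, then $\#\Extr(u)=0$. In every other case,
\begin{equation}\label{eqmain}
\frac13\Big(\frac{\lambda}{\lambda_2^N}\Big)^{d_S/2}\le\#\Extr(u)\le3\Big(\frac{\lambda}{\lambda_1^D}\Big)^{d_S/2}.
\end{equation}
\end{theorem}

The proof in \cite{QT2} treats the boundary values of a cell as a point of the projective plane and computes how certain regions move under decimation. Extreme sets through junction points, which can be whole triangles, require their own analysis. The lower bound is then obtained from a covering of the projective plane and an examination of each series of eigenvalues.

We keep the plan of \cite{QT2}, which is to count cell by cell at the scale set by $\lambda$. We also take from that paper the idea that extrema in a small cell are detected by its three normal derivatives having a common sign. The simplification is to allow these derivatives to vanish and to make no attempt to locate the extrema. We call a small cell a \emph{source} if its normal derivatives are all non-positive. Inside a given cell, the sources of each level form a connected set, and these sets shrink to a connected set on which $u$ is constant. This set captures the local maxima, whatever their shape. For the lower bound, we show directly that a larger cell cannot be free of extrema. The only results we quote are the classical facts in Proposition \ref{dec}.

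\subsection{Notation}

Let $V_0=\{p_1,p_2,p_3\}$ be the vertex set of an equilateral triangle of side $1$, and let $F_i(x)=(x+p_i)/2$. Then $\SG$ is the attractor of $\{F_1,F_2,F_3\}$. An \emph{$n$-cell}, or cell of \emph{level} $n$, is a set $K=F_{w_1}\cdots F_{w_n}\SG$. Its set of \emph{vertices} is $\partial K=F_{w_1}\cdots F_{w_n}V_0$, and $V_n$ is the set of vertices of all $3^n$ cells of level $n$.

Cells are compact and connected, $K\setminus\partial K$ is open in $\SG$, and $\bigcup_nV_n$ is dense. Distinct $n$-cells can meet only at a common vertex, and each point of $V_n\setminus V_0$ lies in exactly two $n$-cells. An $n$-cell $K$ is the union of three $(n+1)$-cells, its \emph{children}, any two of which meet. For $p\in\partial K$, we write $K_p$ for the child containing $p$.

For $p\in V_n\setminus V_0$, let $\Delta_nu(p)=\sum_q(u(q)-u(p))$, summed over the other four vertices of the two $n$-cells at $p$. The Laplacian is the uniform limit $\Delta u=\frac32\lim_n5^n\Delta_nu$. The normal derivative at a vertex $p$ of a cell $K$ is
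\begin{equation}\label{normal}
(\mathrm d_Ku)_p=\lim_{l\to\infty}\Big(\frac53\Big)^l\big(2u(p)-u(q_l)-u(r_l)\big),
\end{equation}
where $p,q_l,r_l$ are the vertices of the $l$-cell in $K$ containing $p$. A \emph{$\lambda$-eigenfunction} is a continuous function $u\not\equiv0$ with $-\Delta u=\lambda u$ on $\SG\setminus V_0$. It is \emph{Dirichlet} if it vanishes on $V_0$, \emph{Neumann} if its normal derivatives vanish on $V_0$, and \emph{global} if its support is $\SG$.

\begin{definition}[\cite{QT2}]
A \emph{maximum set} of $u$ is a connected component $A$ of a level set $u^{-1}(c)$ such that $A\cap V_0=\emptyset$ and $u\le c$ on a neighborhood of $A$. A \emph{minimum set} of $u$ is a maximum set of $-u$. Sets of either kind are \emph{extreme sets}, and $\Extr(u)$ is the collection of them.
\end{definition}

Section \ref{sec2} sets up the flux of a cell and states two estimates, Theorems \ref{upper} and \ref{lower}. They are proved in Sections \ref{sec3} and \ref{sec4}, and Theorem \ref{main} is deduced in Section \ref{sec5}.

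\section{Eigenfunctions on the Sierpinski gasket}\label{sec2}

In Sections \ref{sec2}--\ref{sec4}, $u$ is a $\lambda$-eigenfunction with $\lambda>0$. No boundary condition is assumed unless stated.

\subsection{The spectral decimation method}

Let $\Phi(x)=x(5-x)$, and let $\varphi(x)=\frac12(5-\sqrt{25-4x})$ be its inverse branch fixing $0$. The following facts come from \cite{Sh,FS}; see \cite[Sections 3.2 and 3.3]{St} and, for (b) in this form, \cite[Theorem 1.1]{DRS}.

\begin{proposition}\label{dec}
(a). The function $\psi(x)=\frac32\lim_n5^n\varphi^n(x)$, where $\varphi^n$ is the $n$-th iterate, is continuous and strictly increasing on $[0,6]$. It satisfies $\psi(0)=0$ and $\psi=5\,\psi\circ\varphi$. Moreover,
\[
\lambda_1^D=\psi(6)=5\psi(2),\qquad\lambda_2^N=5\psi(3).
\]

(b). There are numbers $\lambda_n$ with $\lambda_n=\Phi(\lambda_{n+1})$ and $\frac325^n\lambda_n\to\lambda$ such that, for all sufficiently large $n$,
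\begin{equation}\tag{$E_n$}
-\Delta_nu=\lambda_nu\quad\text{on }V_n\setminus V_0.
\end{equation}
\end{proposition}

We use $\lambda_n=\Phi(\lambda_{n+1})$ to define $\lambda_n$ for all $n\ge0$. Since $\lambda_n\to0$, for large $n$ we have $\lambda_{n+1}=\varphi(\lambda_n)$, and therefore $\psi(\lambda_n)=5^{-n}\lambda$. The numbers $\psi^{-1}(5^{-n}\lambda)$ obey the same recursion as the $\lambda_n$, so
\begin{equation}\label{lam}
\lambda_n=\psi^{-1}(5^{-n}\lambda)\quad\text{whenever }\lambda\le5^n\lambda_1^D.
\end{equation}
Call the level $n$, and each $n$-cell, \emph{fine} if $\lambda<5^n\lambda_1^D$. By \eqref{lam},
\begin{equation}\label{fine}
0<\lambda_n<6\quad\text{and}\quad0<\lambda_{n+1}<2\quad\text{if $n$ is fine.}
\end{equation}

\subsection{The flux of a cell}

For an $n$-cell $K$ with vertices $p,q,r$, define the \emph{flux} of $K$ at $p$ by
\[
J_K(p)=(4-\lambda_n)u(p)-2u(q)-2u(r).
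\]
This expression appears in the formula for normal derivatives in \cite[Section 2]{DRS}, and in \cite[Lemma 4.3]{QT2}. Directly from the definition,
\begin{equation}\label{order}
J_K(p)-J_K(q)=(6-\lambda_n)\big(u(p)-u(q)\big),
\end{equation}
and $(E_n)$ is equivalent to the condition
\begin{equation}\label{match}
J_K(p)+J_{K'}(p)=0\quad\text{whenever distinct $n$-cells $K,K'$ meet at $p$.}
\end{equation}

The next lemma is the usual decimation computation, written in terms of fluxes. Label the vertices of an $n$-cell $K$ as $x_1,x_2,x_3$. Let $y_i$ be the midpoint of the side opposite $x_i$, and let $K_i=K_{x_i}$. Thus $\partial K_i=\{x_i,y_j,y_k\}$ for $\{i,j,k\}=\{1,2,3\}$. Put
\[
a_i=u(x_i),\quad b_i=u(y_i),\quad a=a_1+a_2+a_3,\quad b=b_1+b_2+b_3,\quad t=\lambda_{n+1}.
\]

\begin{lemma}\label{alg}
If $(E_{n+1})$ holds, then for $\{i,j,k\}=\{1,2,3\}$,
\begin{align}
(5-t)(b_i-b_j)&=a_j-a_i,\label{i1}\\
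(5-t)J_{K_i}(y_k)&=(6-t)(a_j-a_i),\label{i2}\\
(5-t)J_{K_i}(x_i)&=(6-t)\big((3-t)a_i-b\big),\label{i3}\\
(2-t)(5-t)J_{K_i}(x_i)&=(6-t)J_K(x_i).\label{i4}
\end{align}
\end{lemma}

\begin{proof}
At $y_i$, equation $(E_{n+1})$ reads $(4-t)b_i=a_j+a_k+b_j+b_k$, that is,
\[
(5-t)b_i=a+b-a_i.
\]
Subtracting two of these equations gives \eqref{i1}, and adding all three gives $(2-t)b=2a$. By the equation at $y_k$,
\[
J_{K_i}(y_k)=(4-t)b_k-2a_i-2b_j=(a_j-a_i)+(b_i-b_j),
\]
so \eqref{i2} follows from \eqref{i1}. Since $J_{K_i}(x_i)=(4-t)a_i+2b_i-2b$, we have
\[
(5-t)J_{K_i}(x_i)=\big((4-t)(5-t)-2\big)a_i+2a-2(4-t)b.
\]
Substituting $2a=(2-t)b$ gives \eqref{i3}. Finally, multiply \eqref{i3} by $2-t$, and use $(2-t)(3-t)=6-\lambda_n$ and $J_K(x_i)=(6-\lambda_n)a_i-2a$. This gives \eqref{i4}.
\end{proof}

Below, two numbers have the \emph{same sign} if both are positive, both are negative, or both are zero.

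\begin{lemma}\label{sign}
(a). If $n+1$ is fine, then $(E_n)$ holds. In particular, \eqref{match} holds on every fine level.

(b). If $p$ is a vertex of a fine cell $K$, then $J_K(p)$, $J_{K_p}(p)$ and $(\mathrm d_Ku)_p$ have the same sign.

(c). If $p,q$ are distinct vertices of a fine cell $K$, with midpoint $y$, then $J_{K_p}(y)$ and $u(q)-u(p)$ have the same sign.
\end{lemma}

\begin{proof}
Suppose $(E_{n+1})$ holds and $\lambda_{n+1}\ne6$. Adding \eqref{i4} for two $n$-cells at their common vertex gives \eqref{match} on level $n$. So (a) follows from \eqref{fine} and Proposition \ref{dec}-(b) by downward induction.

For a fine $n$-cell we have $0<t<2$. Hence \eqref{i2} gives (c), and \eqref{i4} shows that $J_K(p)$ and $J_{K_p}(p)$ have the same sign. Let $K^{(l)}$ be the $l$-cell in $K$ containing $p$. Iterating \eqref{i4},
\[
\Big(\frac53\Big)^lJ_{K^{(l)}}(p)=\Big(\frac53\Big)^nJ_K(p)\prod_{s=n+1}^{l}\frac{1-\lambda_s/6}{(1-\lambda_s/2)(1-\lambda_s/5)}.
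\]
As $l\to\infty$, the product tends to a positive number, because $0<\lambda_s<2$ and $\lambda_s=O(5^{-s})$. The left side tends to $2(\mathrm d_Ku)_p$, because $(5/3)^l\lambda_l\to0$. This proves (b).
\end{proof}

\subsection{Statements of Theorems \ref{upper} and \ref{lower}}

In both statements, $m\ge0$ is an integer.

\begin{theorem}\label{upper}
(a). If $\lambda<5^m\lambda_1^D$, then $\#\Extr(u)\le3^m$.

(b). If $\lambda<5\lambda_1^D$ and $u$ is a Neumann eigenfunction, then $\#\Extr(u)=0$.
\end{theorem}

\begin{theorem}\label{lower}
Suppose $5^m\lambda_2^N<\lambda\le5^{m+1}\lambda_2^N$. If $K$ is an $m$-cell on which $u$ is not identically zero, then $K\setminus\partial K$ contains an extreme set of $u$.
\end{theorem}

The case $m=0$ of Theorem \ref{upper}-(a) is condition (A) of \cite{QT2}, verified there in Theorem 3.4. Theorem \ref{lower} takes the place of the lower bounds in \cite[Lemmas 5.2, 6.1 and 6.2]{QT2}.

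\section{Proof of Theorem \ref{upper}}\label{sec3}

Fix a fine level $m$. All cells in this section have level at least $m$, so they are fine. A \emph{top} of a cell $K$ is a vertex at which $u|_{\partial K}$ is largest. The cell is a \emph{source} if $J_K\le0$ at all three vertices. We show first that the sources in an $m$-cell shrink to a connected set on which $u$ is constant, and then that these sets contain all local maxima.

\subsection{The first step}

\begin{lemma}\label{source}
(a). If $J_K(p)\le0$ at some top $p$ of $K$, then $K$ is a source.

(b). The child $K_p$ is a source if and only if $K$ is a source and $p$ is a top of $K$.

(c). If $K$ is a source and $J_K(p)=0$, then $p$ is a top of $K$. In particular, a common vertex of two distinct sources of the same level is a top of both.
\end{lemma}

\begin{proof}
By \eqref{order} and \eqref{fine}, the tops of $K$ are exactly the vertices of largest flux. This gives (a) and the first assertion of (c). The second follows because, by \eqref{match}, both fluxes at the common vertex are zero. By Lemma \ref{sign}-(b),(c), the child $K_p$ is a source if and only if $J_K(p)\le0$ and $p$ is a top of $K$. Together with (a), this gives (b).
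\end{proof}

For an $m$-cell $K$ and $n\ge m$, let $Z_n(K)$ be the union of the sources of level $n$ contained in $K$. By Lemma \ref{source}-(b), these compact sets decrease with $n$. Put
\[
Z(K)=\bigcap_{n\ge m}Z_n(K).
\]

\begin{lemma}\label{conn}
If $Z(K)$ is non-empty, then it is connected and $u$ is constant on it.
\end{lemma}

\begin{proof}
We claim that any two sources of level $n$ in $K$ are joined by a chain of such sources in which consecutive members meet. This is trivial for $n=m$. Given two sources of level $n+1$, their parents are sources, so by induction the parents are joined by a chain. At each point where two distinct consecutive members meet, take their two children containing that point. These children are sources by Lemma \ref{source}-(b),(c). Since any two children of one cell meet, they form a chain joining the two given sources. This proves the claim.

Thus each $Z_n(K)$ is connected, and so is the intersection of this decreasing sequence of compact sets. By the claim and Lemma \ref{source}-(c), $u$ takes one and the same value $h_n$ at the tops of all sources of level $n$ in $K$. Every $x\in Z(K)$ is within $2^{-n}$ of such a top, so $u(x)=\lim_nh_n$ by continuity.
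\end{proof}

\subsection{The second step}

\begin{lemma}\label{capture}
Suppose $x\notin V_0$ and $u\le u(x)$ near $x$. Then $x\in Z(K)$ for some $m$-cell $K$.
\end{lemma}

\begin{proof}
Let $U\subset\SG\setminus V_0$ be an open neighborhood of $x$ on which $u\le u(x)$. For large $k$, take a $k$-cell $D$ with $x\in D\subset U$. We first find $n\ge k$ and a point $q\in D\cap V_n$ which is a top of both $n$-cells containing it.

If $u(q)=u(x)$ for some $q\in\partial D$, take this $q$, and take $n$ so large that both $n$-cells at $q$ lie in $U$. Otherwise $u<u(x)$ on $\partial D$. By density, for large $n$ the maximum of $u$ over $D\cap V_n$ is attained at a point $q\notin\partial D$. Both $n$-cells at $q$ lie in $D$, so $q$ is a top of both.

By \eqref{match}, one of these two cells has non-positive flux at $q$, and it is a source by Lemma \ref{source}-(a). Write $Z_n=\bigcup_KZ_n(K)$. We have shown that $Z_k\supset Z_n$ contains a point within $2^{-k}$ of $x$, for every large $k$. The sets $Z_k$ are closed and decreasing, so $x$ lies in all of them. As there are finitely many $m$-cells, $x\in Z(K)$ for one of them.
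\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
(a). By Lemmas \ref{conn} and \ref{capture}, every maximum set contains a non-empty set $Z(K)$. Likewise, every minimum set contains a non-empty set $Z^-(K)$, defined in the same way from $-u$.

If $Z(K)$ and $Z^-(K)$ are both non-empty, they coincide. Indeed, $K$ is then a source for both $u$ and $-u$, so its fluxes vanish. By Lemma \ref{source}-(b),(c), the same is true of its children, and inductively $Z(K)=Z^-(K)=K$. Distinct extreme sets are disjoint, so each of the $3^m$ cells $K$ accounts for at most one of them.

(b). Take $m=1$, and suppose $A$ is a maximum set. Then $A\supset Z(K)\ne\emptyset$ for some $1$-cell $K$, and $K$ is a source. Let $p$ be the vertex of $K$ in $V_0$. By the Neumann condition and Lemma \ref{sign}-(b), every cell in $K$ containing $p$ has zero flux at $p$. By Lemma \ref{source}-(b),(c) and induction, all these cells are sources. Hence $p\in Z(K)\subset A$, which contradicts $A\cap V_0=\emptyset$. The same argument applies to $-u$.
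\end{proof}

\section{Proof of Theorem \ref{lower}}\label{sec4}

We need one topological observation.

\begin{lemma}\label{max}
Let $B\subset D\subset\SG$, where $D$ is compact, $B$ is finite and non-empty, and $D\setminus B$ is an open subset of $\SG\setminus V_0$. If $\max_Du>\max_Bu$, then $D\setminus B$ contains a maximum set of $u$.
\end{lemma}

\begin{proof}
Let $c=\max_Du$. The compact set $M=D\cap u^{-1}(c)$ lies in the open set $D\setminus B$, so it is both open and closed in $u^{-1}(c)$. Any component of $M$ is therefore a component of $u^{-1}(c)$, and $u\le c$ on its neighborhood $D\setminus B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We use the notation of Lemma \ref{alg} with $n=m$. The hypothesis says that
\[
\psi(\varphi(3))<5^{-m-2}\lambda\le\psi(3).
\]
So the level $m+2$ is fine, $(E_{m+1})$ holds, and $\varphi(3)<\lambda_{m+2}\le3$ by \eqref{lam}. Since $\Phi$ is concave, with $\Phi(\varphi(3))=3$ and $\Phi(3)=6$, we get $t=\Phi(\lambda_{m+2})>3$.

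Suppose that $K\setminus\partial K$ contains no extreme set, and label the vertices so that $a_1\ge a_2\ge a_3$. Lemma \ref{max}, applied to $\pm u$, gives
\[
a_1=\max_Ku,\qquad a_3=\min_Ku.
\]
By $(E_{m+1})$, $u$ cannot be a non-zero constant on $K$. Hence $a_1>a_3$, and \eqref{i1} shows that $t\ne5$.

\emph{Case 1: $3<t<5$.} Since $\Phi\ge6$ on $[2,3]$, we have $\lambda_{m+2}<2$. Thus $\lambda<5^{m+2}\psi(2)=5^{m+1}\lambda_1^D$, and the children of $K$ are fine. As $u|_K$ is largest at $x_1$ and smallest at $x_3$, formula \eqref{normal} and Lemma \ref{sign}-(b) give $J_{K_1}(x_1)\ge0\ge J_{K_3}(x_3)$. But by \eqref{i3},
\[
J_{K_1}(x_1)-J_{K_3}(x_3)=\frac{(6-t)(3-t)}{5-t}\,(a_1-a_3)<0,
\]
a contradiction.

\emph{Case 2: $t>5$.} By \eqref{i1}, $b_i-b_j$ has the same sign as $a_i-a_j$. In particular $b_1>b_3$, so $b_1>a_2$ or $b_3<a_2$. Replacing $u$ by $-u$ and exchanging the labels $1$ and $3$ if necessary, we may assume $b_1>a_2$. Then $a_1\ge b_1>a_2$, and hence $b_1>b_2$. Altogether,
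\[
b_1>a_2\ge a_3\quad\text{and}\quad b_1>b_2\ge b_3.
\]
Apply Lemma \ref{max} with $D=K_2\cup K_3$, which contains $y_1$, and $B=\{x_2,x_3,y_2,y_3\}$. It gives a maximum set in $D\setminus B\subset K\setminus\partial K$, again a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
Recall that $5^{d_S/2}=3$, and note that $\lambda_1^D<\lambda_2^N<5\lambda_1^D$ by Proposition \ref{dec}-(a). If $\lambda=0$, then $u$ is constant and all terms in \eqref{eqmain} vanish. If $u$ is a Neumann eigenfunction with $\lambda=\lambda_2^N$, then $\#\Extr(u)=0$ by Theorem \ref{upper}-(b).

In the remaining cases $\lambda\ge\lambda_1^D$. Choose $m\ge1$ with $5^{m-1}\le\lambda/\lambda_1^D<5^m$. By Theorem \ref{upper}-(a),
\[
\#\Extr(u)\le3^m\le3(\lambda/\lambda_1^D)^{d_S/2}.
\]

For the lower bound, suppose first that $\lambda\le\lambda_2^N$. Then $u$ is a Dirichlet eigenfunction. Lemma \ref{max}, applied to $u$ or $-u$ with $D=\SG$ and $B=V_0$, gives $\#\Extr(u)\ge1$, which suffices. If $\lambda>\lambda_2^N$, choose $m\ge0$ with $5^m<\lambda/\lambda_2^N\le5^{m+1}$. Since $u$ is global, Theorem \ref{lower} applies to every $m$-cell $K$. The sets $K\setminus\partial K$ are pairwise disjoint, so
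\[
\#\Extr(u)\ge3^m\ge\tfrac13(\lambda/\lambda_2^N)^{d_S/2}.\qedhere
\]
\end{proof}

\noindent{\bf Remark.} For $\lambda>\lambda_2^N$ the proof uses no boundary condition, so \eqref{eqmain} holds for every global $\lambda$-eigenfunction in that range. The exceptional case of Theorem \ref{main} is closely related to the hot spots property of $\SG$, which is due to Ruan \cite{R}.

\end{document}
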